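\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LTD}{\gamma_t^{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{A tight upper bound for locating-total dominating sets in cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locating-total dominating set of a graph $G$ is a set $C$ of vertices such that every vertex of $G$ has a neighbour in $C$, and no two vertices outside $C$ have the same neighbours in $C$. In 2012, Henning and L\"owenstein conjectured that every connected cubic graph of order $n$, other than $K_4$ and $K_{3,3}$, has such a set of size at most $n/2$. The conjecture was known for claw-free graphs, while the best bound for all cubic graphs was $2n/3$. We prove the conjecture. The bound is tight for infinitely many graphs, and it strengthens the known $n/2$-bounds for total domination and for location-domination in cubic graphs. The proof cuts the graph into small pieces, each carrying two complementary codes of equal size, and then chooses one code in every piece.
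\end{abstract}

\section{Introduction}

In identification problems, one selects a few vertices of a graph so that other vertices can be recognised from their selected neighbours. Identifying codes and locating-dominating sets are the best known examples. Locating-total dominating sets, introduced by Haynes, Henning and Howard~\cite{HHH06}, add the requirement that each selected vertex is itself watched by another one.

Cubic graphs are a natural test case. Half of the vertices suffice to totally dominate a cubic graph~\cite{A04}, and, with two exceptions, half of the vertices suffice to locate and dominate it~\cite{CHL24}. Whether one set of this size can do both jobs has been open since 2012. We show that it can.

\paragraph{Notations and definitions.} Graphs are finite and simple, while multigraphs may have parallel edges but no loops. A \emph{code} is a set $C$ of vertices, and its elements are \emph{codewords}. The \emph{trace} of a vertex $v$ is $N(v)\cap C$, and two vertices are \emph{separated} if their traces differ. The code is a \emph{locating-total dominating set}, or \emph{LTD-set}, if every vertex has a nonempty trace and any two non-codewords are separated. We write $\LTD(G)$ for the smallest size of an LTD-set of $G$. If only non-codewords are required to have nonempty traces, the code is \emph{locating-dominating}.

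A multigraph is \emph{factor-critical} if deleting any one vertex leaves a multigraph with a perfect matching. To \emph{switch} a perfect matching $M$ along an $M$-alternating cycle is to exchange the matching and non-matching edges of that cycle.

Henning and L\"owenstein proved the following bound for claw-free graphs, and conjectured that claws make no difference. The question was also raised by Henning and Jafari Rad~\cite{HR12}.

\begin{theorem}[\cite{HL12}]
Let $G\neq K_4$ be a connected claw-free cubic graph on $n$ vertices. Then $\LTD(G)\leq n/2$.
\end{theorem}

\begin{conjecture}[\cite{HL12}]\label{conj}
Let $G$ be a connected cubic graph on $n$ vertices, other than $K_4$ and $K_{3,3}$. Then $\LTD(G)\leq n/2$.
\end{conjecture}

To our knowledge, the two results closest to the conjecture are the following ones. The first weakens the bound, and the second drops total domination. Both were proved for suitable subcubic graphs as well.

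\begin{theorem}[Chakraborty, Foucaud, Hakanen, Henning and Wagler~\cite{CFHHW24}]\label{thm:23}
Let $G\neq K_4$ be a connected cubic graph on $n$ vertices. Then $\LTD(G)\leq 2n/3$.
\end{theorem}

\begin{theorem}[Chakraborty, Hakanen and Lehtil\"a~\cite{CHL24}]\label{thm:LD}
Every connected cubic graph on $n$ vertices, other than $K_4$ and $K_{3,3}$, has a locating-dominating set of size at most $n/2$.
\end{theorem}

\paragraph{Our results.} We prove Conjecture~\ref{conj} in Theorem~\ref{thm:main}, with no assumption on twins, short cycles or bridges. This lowers the constant of Theorem~\ref{thm:23} to its optimal value and contains Theorem~\ref{thm:LD}.

The proof bears some resemblance to the method by which Foucaud and Lehtil\"a~\cite{FL22} bound identifying codes in bipartite graphs. They build two codes that share the non-leaf vertices between them, and repair each code by shifting codewords, at no cost in size. A cubic graph need not have a useful global partition of this kind, and our construction is local. A perfect matching cuts the graph into edges and ladders. Each piece has two complementary \emph{sides} of equal size, and any choice of one side per piece dominates and separates the remaining vertices. What is left is to choose the sides so that no codeword is isolated. When a prescribed choice cannot be completed, we shift codewords, usually by changing the matching.

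Section~\ref{sec:sides} studies the choice of sides abstractly. Section~\ref{sec:core} applies this to bridgeless graphs, and Section~\ref{sec:main} deals with bridges and proves the conjecture. We conclude in Section~\ref{sec:conclu}.

\paragraph{Further related work.} Selecting one end of each edge of a matching was used for locating-dominating sets by Garijo, Gonz\'alez and M\'arquez~\cite{GGM14}, and by Foucaud and Henning~\cite{FH16a}, who proved Theorem~\ref{thm:LD} for twin-free graphs. Contracting a perfect matching of a cubic graph and looking for a second matching in the result is a classical way to find path factors, see~\cite{AK85}. Upper bounds on $\LTD$ for general twin-free graphs were studied in~\cite{CFHHW24,FH16b}. For another strengthening of total domination, Lu and Wu~\cite{LW26} recently proved the bound $n/2$ for paired domination in cubic bipartite graphs.

\section{Choosing sides}\label{sec:sides}

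\subsection{Three known tools}

We use the following form of the Gallai--Edmonds theorem, and a classical refinement of Petersen's theorem.

\begin{theorem}[{\cite[Theorem 2.2.3]{D17}}]\label{thm:GE}
Every multigraph $H$ has a set $S$ of vertices such that all components of $H-S$ are factor-critical, and some injective map $\mu$ sends each vertex of $S$ to a component of $H-S$ adjacent to it.
\end{theorem}

\begin{theorem}[\cite{S34}]\label{thm:PM}
Every edge of a bridgeless cubic multigraph lies in a perfect matching.
\end{theorem}

A \emph{formula} is a family of clauses in conjunctive normal form. It is \emph{minimally unsatisfiable} if it is unsatisfiable, but becomes satisfiable when any clause is deleted. No clause of such a formula contains both literals of a variable. We call a literal \emph{lone} if it occurs in exactly one clause.

\begin{theorem}[\cite{AL86,DDK98}]\label{thm:MU}
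A minimally unsatisfiable formula with $k$ variables has at least $k+1$ clauses. If it has exactly $k+1$ clauses and $k\geq1$, then both literals of some variable are lone.
\end{theorem}

If there are exactly $k+1$ clauses and $k\geq2$, then there is a third lone literal. Indeed, replace the two clauses containing this variable by their resolvent. The new formula is minimally unsatisfiable, with $k-1$ variables and $k$ clauses. Of the two lone literals that Theorem~\ref{thm:MU} finds in it, one occurs outside the resolvent, and so it is lone in the original formula.

\subsection{Systems and their obstructions}

A \emph{system} is a multigraph $H$, whose vertices are called \emph{units}, with the following extra structure. Each unit has two \emph{sides}, each side has two \emph{slots}, and each edge occupies one slot at each of its ends. No slot is occupied twice. Some sides are declared \emph{safe}, and a unit with no safe side is \emph{needy}. We require that
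\begin{equation}\label{eq:star}
\text{two sides of needy units are joined by at most one edge.}
\end{equation}
A \emph{hole} is an unoccupied slot of a needy unit. Once a side of every unit has been picked, an edge is \emph{active} if it joins two picked sides. The choice is a \emph{solution} if every picked side is safe or carries an active edge.

To \emph{fix} an edge, we pick its two sides, delete its two units, and declare safe every remaining side that was joined to a picked side. Fixing a safe side is defined in the same way, with one unit. A solution of the smaller system extends to a solution of $H$. New holes arise only from edges at the unpicked sides, so there are at most two for each deleted unit.

For a set $O$ of units, let $\partial O$ be the number of its slots not occupied by edges of $H[O]$. This number is even. The set $O$ is \emph{hard} if its units are needy and $H[O]$ is factor-critical and has no solution. A single needy unit is hard, with $\partial O=4$.

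Let $\cO$ be a family of disjoint sets of units, and let $S$ be a set of units disjoint from them. We regard each unit of $S$ as a variable, whose literals are its sides. The formula $\Phi(\cO,S)$ has one clause for each $O\in\cO$, consisting of the sides in $S$ that are joined to $O$. Let $\sigma(\cO,S)$ be the number of slots of $S$ not joined to a member of $\cO$. A set of units is identified with the family of its singletons.

\begin{lemma}\label{lem:obs}
Let $H$ be a system with no solution. Then there is a family $\cO$ of disjoint hard sets, and a set $S$ disjoint from them, such that every edge leaving a member of $\cO$ ends in $S$, and $\Phi(\cO,S)$ is minimally unsatisfiable with variable set $S$.
\end{lemma}
\begin{proof}
Take $S_0$ and $\mu$ from Theorem~\ref{thm:GE}, and let $O$ be a component of $H-S_0$. For any unit $X\in O$, we can pick sides in $O-X$ so that a perfect matching of $O-X$ is active. Hence $O$ can be completed if it has a safe side, or if it receives an edge from a picked side in $S_0$. In particular, every component that is not hard has a solution of its own.

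Let $\cO_0$ be the family of hard components, and suppose that $\Phi(\cO_0,S_0)$ is satisfiable. Pick sides in $S_0$ accordingly, and assign each hard component to a unit whose picked side is joined to it. While some $X\in S_0$ has no assigned component, assign $\mu(X)$ to $X$, withdrawing it from any previous owner, and pick a side of $X$ joined to $\mu(X)$. From then on $\mu(X)$ stays with $X$, so the process stops. Now every unit of $S_0$ owns a component and every hard component has an owner. Activate one edge between each assigned component and its owner, and complete all components as above. This gives a solution, a contradiction.

Thus $\Phi(\cO_0,S_0)$ is unsatisfiable, and any minimally unsatisfiable subformula gives $\cO$ and $S$.
\end{proof}

Let $h$ be the number of holes in the members of $\cO$. Counting the edges between $\cO$ and $S$ gives
\begin{equation}\label{eq:count}
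h=4(|\cO|-|S|)+\sum_{O\in\cO}(\partial O-4)+\sigma(\cO,S).
\end{equation}

\begin{lemma}\label{lem:hard}
Every hard set $O$ with more than one unit has $\partial O\geq6$.
\end{lemma}
\begin{proof}
Let $H$ be the system induced by a smallest counterexample, so $H$ has at most four holes. Being factor-critical, it has minimum degree at least~$2$. It also has no parallel edges. Indeed, by~\eqref{eq:star}, two edges between $X$ and $Y$ would use both sides of one of these units, say $Y$. After activating a perfect matching of $H-X$, we could activate one of the two edges and obtain a solution.

Suppose that fixing an edge of $H$ leaves a system $H'$ with at most six holes. Since $H'$ has no solution, Lemma~\ref{lem:obs} gives $\cO$ and $S$. Call a member of $\cO$ \emph{large} if it has more than one unit. By minimality, large members have $\partial O\geq6$. By Theorem~\ref{thm:MU} and~\eqref{eq:count}, we have $|\cO|=|S|+1$ and $\sum(\partial O-4)+\sigma(\cO,S)\leq2$.

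Assume that $S\neq\emptyset$. A lone side either contributes to $\sigma(\cO,S)$, or is joined twice to one member, which is then large. Some unit has two lone sides, and they are joined to different members. The last inequality therefore rules out large members. It then allows only two lone sides, so $|S|=1$. Together with the case $S=\emptyset$, this shows that $H'$ contains
\begin{enumerate}[(a)]
\item a unit with four holes, or
\item two units with three holes each, or
\item a connected component consisting of needy units, with six holes.
\end{enumerate}

\noindent\textbf{Case 1: some unit $X$ has two holes in $H$.} Let $Y_1,Y_2$ be its neighbours, and fix $XY_1$. At most $2+1+2=5$ holes remain, so (a) holds. The unit in (a) has lost at most one edge to each of $X$ and $Y_1$. Hence it had two holes in $H$ and was adjacent to $X$, so it is $Y_2$. By symmetry, $Y_1$ also has two holes in $H$. Thus $H$ has at least six holes, a contradiction.

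\medskip
\noindent\textbf{Case 2: every unit has at most one hole in $H$.} Choose a unit $X$, with a hole if possible. One side of $X$ carries two edges, say to $Y_1$ and $Y_2$. Fix $XY_i$. At most four holes remain if $H$ has none, and at most $3+1+2=6$ otherwise. Each unit now has at most three holes, so (a) fails. In (b), both units would have a hole in $H$ and be joined to the other side of $X$, which then carries only one edge. So (c) holds, for a component $Q_i$ of $H-X-Y_i$.

All six possible holes lie in $Q_i$. Hence $Q_i$ contains the third neighbour of $X$ and is adjacent to $Y_i$. Moreover $Y_{3-i}\notin Q_i$, since a side of $Y_{3-i}$ has become safe. Now $Q_1\cup\{Y_1\}$ is connected in $H-X-Y_2$ and meets $Q_2$. This gives $Y_1\in Q_2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:obs}
Every system with at most three holes has a solution. If a system with at most five holes has no solution, then it has an independent set $I$ of needy units, with neighbourhood $S$, such that $\Phi(I,S)$ is minimally unsatisfiable, $|I|=|S|+1$, and $I$ contains exactly $4+\sigma(I,S)$ holes.
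\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:obs}. In~\eqref{eq:count}, the first term is at least $4$ by Theorem~\ref{thm:MU}, and each member with more than one unit adds at least $2$ by Lemma~\ref{lem:hard}.
\end{proof}

We call such a pair $(I,S)$ an \emph{obstruction}. We will need one more consequence of the same count.

\begin{lemma}\label{lem:double}
Let $I$ and $S\neq\emptyset$ be disjoint sets of units such that $\Phi(I,S)$ is minimally unsatisfiable with variable set $S$. If at most five slots of $I$ are not joined to $S$, then some side in $S$ is joined by two edges to the same unit of $I$.
\end{lemma}
\begin{proof}
We have $4(|I|-|S|)+\sigma(I,S)\leq5$, so Theorem~\ref{thm:MU} gives $|I|=|S|+1$ and $\sigma(I,S)\leq1$. Some unit of $S$ has two lone sides, and one of them has both of its slots joined to $I$.
\end{proof}

\section{Bridgeless graphs}\label{sec:core}

In this section, $K$ is a connected bridgeless graph whose degrees are $2$ or $3$, and $T$ is its set of vertices of degree~$3$. At most one vertex of degree~$2$ is distinguished as the \emph{root} $r$, and the others are called \emph{ports}. Later, these will be the vertices at which bridges are attached. Conditions on $r$ are to be ignored when there is no root.

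\begin{proposition}\label{prop:core}
If $K$ is neither $K_4$ nor $K_{3,3}$, then it has a code $D$ with $|D\cap(T\cup\{r\})|\leq|T|/2$ such that
\begin{enumerate}[(i)]
\item every vertex of $T$, and every port in $D$, has a neighbour in $D$;
\item any two vertices of $T\setminus D$ are separated;
\item $r$ belongs to $D$ or has a neighbour in $D$.
\end{enumerate}
\end{proposition}

If $T=\emptyset$, then $K$ is a cycle and we take all the ports. So assume that $T\neq\emptyset$. Then $K$ is a subdivision of a bridgeless cubic multigraph $K_0$ with vertex set $T$. An edge of $K_0$ is \emph{plain} if it is not subdivided in $K$. If there is a root, then $e=uv$ denotes the edge of $K_0$ that contains it.

\subsection{From a perfect matching to a code}

Let $M$ be a perfect matching of $K_0$, and write $x'$ for the partner of $x$. A \emph{square} is an $M$-alternating $4$-cycle of plain edges. Let $T_M$ be the set of ends of the edges of $M\setminus\{e\}$, so that $T_M=T$ unless $e\in M$. A set $P\subseteq T_M$ is \emph{good} for $M$ if
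\begin{itemize}
\item it contains exactly one end of each edge of $M\setminus\{e\}$;
\item each of its vertices is adjacent in $K$ to a vertex of $P$ or to a port;
\item on every square, the two vertices of $P$ are consecutive.
\end{itemize}
Let $D(P)$ consist of $P$ and of all ports that can be reached from $P$ through ports only.

\begin{lemma}\label{lem:good}
Let $P$ be good for $M$. Then every vertex of $T_M$, and every port in $D(P)$, has a neighbour in $D(P)$, and any two vertices of $T_M\setminus P$ are separated by $D(P)$.
\end{lemma}
\begin{proof}
For $x\in T_M\setminus P$, let $p(x)$ be the neighbour of $x$ in $K$ along the edge $xx'$. Then $p(x)\in D(P)$, and the first claim follows from the definitions. Suppose that distinct $x,y\in T_M\setminus P$ have the same trace. If $p(x)$ were a port, then its two neighbours would be $x$ and a codeword, so it would not be adjacent to $y$. Hence $p(x)=x'$, and likewise $p(y)=y'$. Then $xx'yy'$ is a square on which the vertices of $P$ are opposite, a contradiction.
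\end{proof}

Consequently, Proposition~\ref{prop:core} holds as soon as some matching $M$ with $e\notin M$ has a good set that contains $u$ or $v$. If there is no root, then any good set will do.

Say that two edges of $M$ are \emph{linked} if they lie on a common square. An edge $xx'$ of $M$ lies on at most two squares, and these use different non-matching edges at $x$ and at $x'$. So the links form paths and cycles. If they form a cycle, then $K$ is a prism or a M\"obius ladder with $M$ as its set of rungs, where $K_4$ and $K_{3,3}$ count as M\"obius ladders. In that case we call $M$ \emph{closed}.

For a matching $M$ that is not closed, we define a system $H(M)$. Its units are the classes of $M\setminus\{e\}$ under linking, and they are of two kinds.
\begin{itemize}
\item A \emph{pair} is an edge on no square. Its sides are its two ends.
\item A \emph{ladder} consists of $m\geq2$ consecutively linked edges $x_1x_1',\dots,x_mx_m'$. Its sides are the two \emph{rails}, that is, the paths $x_1\cdots x_m$ and $x_1'\cdots x_m'$.
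\end{itemize}
Each side contains exactly two ends of non-matching edges that lie on no square, and these are its slots. The edges of $H(M)$ are the plain non-matching edges that join different units. A side is safe if it is a rail, or if it is a vertex adjacent to a port. Condition~\eqref{eq:star} holds since $K$ is simple.

The vertices of the picked sides of any solution of $H(M)$ form a good set. Moreover, $H(M)$ has few holes. With no root, it has none. If $e\notin M$, then the only possible holes are the two slots of $e$. If $e\in M$, then they can only come from the four other edges at $u$ and $v$.

\subsection{Proof of Proposition~\ref{prop:core}}

Assume first that there is no root, and take a perfect matching $M$. If $M$ is not closed, then Corollary~\ref{cor:obs} gives a solution of $H(M)$, and we are done. If $K$ is a prism, then one of its two rim cycles is a suitable code. If $K$ is a M\"obius ladder with at least four rungs, switch the matching of rungs along one square. Each new matching edge lies on only one square, so the new matching is not closed, and the previous argument applies.

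From now on there is a root, so no matching is closed. By Theorem~\ref{thm:PM}, we may take a perfect matching $M$ with $e\notin M$. Let $H=H(M)$, and let $U_x$ denote the unit containing $x$. Two situations are immediate:
\begin{itemize}
\item[$(*)$] If the side of $u$ or of $v$ is safe, then fixing it leaves at most three holes. If $U_u=U_v$ is a pair, then every solution of $H$ picks $u$ or $v$. In both situations we are done by Corollary~\ref{cor:obs}.
\end{itemize}
So we may assume that $U_u$ and $U_v$ are distinct pairs, and that neither $u$ nor $v$ is adjacent to a port. Then $e$ is the path $urv$ of $K$, and the other edges at $u$ and $v$ are plain. Let $uz$ and $vw$ be the edges at $u$ and $v$ that are not in $M\cup\{e\}$. Both are edges of $H$.

Let $H_v$ be obtained from $H$ by fixing $vw$. It has at most five holes: one from $e$ at $u$, two from the edges at $v'$, and two from the edges at the side of $U_w$ opposite to $w$. If $H_v$ has a solution, we are done. So we may assume that it has an obstruction $(I_v,S_v)$. In the same way, the system obtained by fixing $uz$ has an obstruction $(I_u,S_u)$. By symmetry, there are two cases.

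\medskip
\noindent\textbf{Case 1: \boldmath$U_u\notin I_v$.} Then $I_v$ contains exactly four holes, and $\sigma(I_v,S_v)=0$. Let $Q=I_v\cup S_v$. Exactly four edges of $K_0$ leave the vertices of $Q$, and they all leave from $I_v$. Two go to $v'$, and two go to the side of $U_w$ opposite to $w$.

\medskip
\noindent\textbf{Subcase 1.1: \boldmath$U_w$ is a pair.} Let $L$ consist of $v'$, $w'$ and the vertices of $Q$. The only edges of $K_0$ leaving $L$ are $vv'$ and $ww'$. Take a perfect matching $M_1$ containing $vw$. It avoids $e$, $vv'$ and $ww'$. If the unit of $v$ in $H(M_1)$ is a ladder or contains $u$, then $(*)$ applies to $M_1$.

Otherwise this unit is the pair $vw$. No square crosses the cut, since it would contain $vw$. Fix the edge $vv'$ in $H(M_1)$. The remaining system splits into a part inside $L$ and a part outside $L$, with no edge between them. The first has at most three holes: two from the unit of $v'$ and one from $ww'$. The second has at most two: one from $e$ and one from the third edge at $w$. Both parts have solutions, and we obtain a good set containing $v$.

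\medskip
\noindent\textbf{Subcase 1.2: \boldmath$U_w$ is a ladder.} Let its rails be $w_1\cdots w_m$ and $w_1'\cdots w_m'$, with $w_1=w$, and let $d$ be the neighbour of $w_1'$ in $Q$. We shift a codeword from $w_2$ to $w_1'$. That is, we switch $M$ along the square $w_1w_2w_2'w_1'$ to obtain $M_1$, and we put into $P$ the vertices $v$, $w_1$, $w_1'$ and all $w_i$ with $i\geq3$.

The system $H[Q]$ has no solution, since a solution would satisfy $\Phi(I_v,S_v)$. If the side $d$ is declared safe, then at most three holes remain. So there is then a solution, and it must pick $d$. Add its picked vertices to $P$.

Let $R$ be the set of units outside $Q\cup\{U_v,U_w\}$, and let $f$ be the third edge at $w_m$. The only possible holes of $H[R]$ come from $e$ and $f$. If $m\neq3$, or if $w_m$ is adjacent to a port, take any solution of $H[R]$. Otherwise $f$ is a plain edge from $w_3$ to a side in $R$. Declare that side safe and fix it. At most three holes remain, so $H[R]$ has a solution that picks this side. In either case, add the picked vertices to $P$.

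Every vertex of $P$ is now adjacent to a vertex of $P$ or to a port. Consider a square of $M_1$. If it contains $w_1w_2$, then its vertices in $P$ are consecutive, since the other neighbours $v$ and $w_1'$ of $w_1$ are both in $P$. The same holds if it contains $w_1'w_2'$, since $w_1,d\in P$. Any other square is a square of $M$, and meets $P$ in an edge of a rail. Thus $P$ is good for $M_1$ and contains $v$.

\medskip
\noindent\textbf{Case 2: \boldmath$U_u\in I_v$ and $U_v\in I_u$.} In particular, $U_w\neq U_u$ and $U_z\neq U_v$. In this case we regard $e$ as an additional edge of $H$, joining the sides $u$ and $v$. Put
$$N_v=S_v\cup\{U_v,U_w\}\qquad\text{and}\qquad N_u=S_u\cup\{U_u,U_z\}.$$
All slots of $I_v$ are joined to $N_v$, and all slots of $I_u$ are joined to $N_u$. Hence $U_z\notin I_v$ and $U_w\notin I_u$.

Since $|N_v|=|I_v|+1$, exactly four slots of $N_v$ are not joined to $I_v$. Call them \emph{spare}. Three of them are the slot of $vw$ at $v$ and the two slots on the side of $w$, because the units of $I_v$ are needy in $H_v$. Call the fourth one the \emph{extra} slot.

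\medskip
\noindent\emph{Step 1: $u'v'$ is an edge of $H$.} Let $J=I_u\cap N_v$ and $L=(I_v\cap N_u)\setminus\{U_u\}$. Then $U_v\in J$ and $L\subseteq S_u$. All neighbours of $L$ lie in $N_v$, so the variables of $L$ occur in $\Phi(I_u,S_u)$ only in clauses of $J$. It follows that $\Phi(J,L)$ is unsatisfiable. Otherwise we could satisfy the clauses of $J$ using $L$, and, by minimality, all other clauses using $S_u\setminus L$. Let $\Phi(J_0,L_0)$ be a minimally unsatisfiable subformula of $\Phi(J,L)$, with variable set $L_0$.

A slot of $J_0$ that is not joined to $L_0$ is either spare or joined to $U_u$. Since $U_w\notin J$, at most two slots of $J$ are spare. Since $U_z\notin J$, at most three are joined to $U_u$, namely by $e$ and by the two edges at $u'$.

Suppose that $L_0\neq\emptyset$. By Lemma~\ref{lem:double}, a side of some $X\in L$ is joined twice to some $Y\in J$. Both units are needy, so by~\eqref{eq:star} the two edges use both sides of $Y$. If $Y\in S_v$, then the clause of $X$ in $\Phi(I_v,S_v)$ contains both literals of $Y$, which is impossible. If $Y=U_v$, then $X$ is joined to the side $v$, so $X$ is $U_u$ or $U_w$. Neither belongs to $L$.

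Thus $L_0=\emptyset$, and $J_0$ is a single unit whose four slots are all spare or joined to $U_u$. A unit of $J$ other than $U_v$ has at most three such slots, so $J_0=\{U_v\}$. At most one slot at $v'$ is spare, so $v'$ is joined to $U_u$. This edge is neither $e$ nor $uz$, so it is $u'v'$.

\medskip
\noindent\emph{Step 2: shifting a codeword to the root.} Switch $M$ along the cycle $uu'v'v$ of $K_0$. The new matching $M_1$ contains $e$ and $u'v'$. Suppose that $H(M_1)$ has a solution, with good set $P$, and let $D=D(P)\cup\{r\}$. Then $|D\cap(T\cup\{r\})|=|T|/2$. The root dominates $u$ and $v$ and separates them from all other vertices of $T$. Moreover, $P$ contains $u'$ or $v'$, and each of these is adjacent to exactly one of $u$ and $v$. By Lemma~\ref{lem:good}, the code $D$ is as required.

It remains to show that $H(M_1)$ has a solution. Its only possible holes come from $uu'$, $vv'$, $uz$ and $vw$. So if it has no solution, then it has an obstruction $(I_1,S_1)$ with $\sigma(I_1,S_1)=0$ and with all four holes in $I_1$. In particular, $u'v'$ is a needy pair $U'\in I_1$. The other units of $H(M_1)$ are then exactly the units of $H$ other than $U_u$ and $U_v$, and we have $U_z,U_w\in I_1$.

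Let $I^*=I_v\cap I_1$ and $N^*=N_v\cap S_1$. The set $I^*$ contains none of $U'$, $U_z$, $U_w$, so all of its slots are joined to $N^*$. Hence the number of slots of $N^*$ not joined to $I^*$ is $4|N^*|-4|I^*|$.

We count these slots in another way. The third edge at $u'$ ends in a unit that is adjacent to $U_u$ in $H$ and to $U'$ in $H(M_1)$. This unit lies in $N^*$, which gives one such slot. Every slot of $N^*$ is joined to $I_1$ in $H(M_1)$, so any further such slot is not joined to $I_v$ in $H$. It is therefore spare, and since $U_v,U_w\notin N^*$, it must be the extra slot. The number is thus $1$ or $2$, which is not a multiple of $4$. This contradiction completes the proof of Proposition~\ref{prop:core}.\qed

\section{The bound for all cubic graphs}\label{sec:main}

\subsection{Bridges}

Let $sr$ be a bridge of a connected cubic graph $G$. The component $B$ of $G-sr$ containing $r$ is a \emph{branch} with \emph{root} $r$. Its order $|B|$ is odd, since $r$ is its only vertex of even degree. We use two kinds of codes $C\subseteq V(B)$.

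An \emph{inner code} has size at most $(|B|-1)/2$ and satisfies the following: every vertex of $B$, except $r$ when $r\in C$, has a neighbour in $C$, and any two non-codewords of $B-r$ are separated. An \emph{outer code} has size at most $(|B|+1)/2$ and is an LTD-set of the graph obtained from $B$ by attaching the leaf $s$ to $r$. Note that an outer code contains $r$.

An inner code is meant for the case where $s$ is a codeword, and an outer code for the case where it is not. More precisely, consider any code that meets $B$ in $C$.
\begin{itemize}
\item If $C$ is inner and $s$ is a codeword, then every vertex of $B$ has a nonempty trace, and every non-codeword of $B$ is separated from all other non-codewords. Indeed, its trace meets $B$, no non-codeword outside $B$ has a neighbour in $B$, and $s$ separates $r$ from the rest of $B$.
\item If $C$ is outer and $s$ is not a codeword, then the same conclusions hold for $V(B)\cup\{s\}$, since no vertex outside this set has a neighbour in $B$.
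\end{itemize}

\begin{lemma}\label{lem:branch}
Every branch has an inner code and an outer code.
\end{lemma}
\begin{proof}
An inner code $C$ yields an outer code by adding one vertex. If $r\notin C$, add $r$. If $r\in C$, then at most one non-codeword of $B$ has trace $\{r\}$. Add that vertex if it exists, and any neighbour of $r$ in $B$ otherwise. In each case all traces are nonempty, and $s$ is the only non-codeword with trace $\{r\}$.

We construct an inner code by induction on $|B|$. If $r$ lies on no cycle, then $B-r$ consists of two smaller branches. Their inner codes, together with $r$, form an inner code of $B$.

Otherwise, let $K$ be the maximal $2$-edge-connected subgraph of $B$ containing $r$, with root $r$. Each port $t$ of $K$ is joined by a bridge to a smaller branch $B_t$, and these branches contain all vertices of $B$ outside $K$. Take $D$ from Proposition~\ref{prop:core}. For each port $t$, add an inner code of $B_t$ if $t\in D$, and an outer code of $B_t$ otherwise. By the proposition and the two observations above, the resulting code has the required domination and separation properties. Each set $V(B_t)\cup\{t\}$ contains at most $(|B_t|+1)/2$ codewords. So the size of the code is at most
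$$\frac{|T|}{2}+\sum_{t}\frac{|B_t|+1}{2}=\frac{|B|-1}{2}.\qedhere$$
\end{proof}

We can now prove Conjecture~\ref{conj}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected cubic graph on $n$ vertices, other than $K_4$ and $K_{3,3}$. Then $$\LTD(G)\leq\frac n2.$$
\end{theorem}
\begin{proof}
If $G$ is bridgeless, apply Proposition~\ref{prop:core} with $K=G$. Otherwise, a bridge splits $G$ into two branches $B_1$ and $B_2$. By Lemma~\ref{lem:branch}, we may take an inner code of $B_1$ and an outer code of $B_2$. The latter contains the root of $B_2$, so their union is an LTD-set of $G$. Its size is at most $(|B_1|-1)/2+(|B_2|+1)/2=n/2$.
\end{proof}

\subsection{Remarks and consequences}

The two exceptions are needed. An LTD-set omits at most one vertex from any set of mutual twins, which gives $\LTD(K_4)=3$ and $\LTD(K_{3,3})=4$. Vertices of degree~$2$ cannot be allowed either, as $\LTD(C_6)=4$.

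The bound is tight for infinitely many graphs, as was already known from the claw-free case~\cite{HL12}. For example, take $k\geq2$ copies of $K_4$ minus an edge and join them in a ring to form a cubic graph of order $4k$. The two central vertices of each copy are twins, so one of them is a codeword. That codeword needs a neighbour in the code, which lies in the same copy. Hence every LTD-set has at least $2k$ vertices.

Every LTD-set is both total dominating and locating-dominating. Theorem~\ref{thm:main} therefore gives a new proof of Theorem~\ref{thm:LD}. Applied to each component, it also recovers the bound $n/2$ for total domination in cubic graphs, since $K_4$ and $K_{3,3}$ have total dominating sets of size~$2$.

\section{Concluding remarks}\label{sec:conclu}

We have shown that, apart from $K_4$ and $K_{3,3}$, adding the location requirement to total domination does not raise the worst-case bound for connected cubic graphs. The equality cases are known among claw-free graphs~\cite{HL12}. Determining them among all cubic graphs is a natural next step.

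Our counting arguments rely on every unit having exactly four slots, and so on the graph being cubic. For higher degrees, twins have to be restricted, as complete graphs and complete bipartite graphs show. Does $\LTD(G)\leq n/2$ hold for every graph of minimum degree at least~$3$ with no $4$-cycles?

\end{document}
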